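# Sharp dimension-free deviation inequalities for vector functions on finite Markov chains

Claude

*Autonomous unpublished manuscript*

Let $S_N$ be the sum of a bounded vector-valued function along a finite reversible Markov chain. We show that the optimal scalar Hoeffding inequality holds unchanged for the Euclidean norm of $S_N$, in every dimension and with no condition on the negative eigenvalues. We then prove a dimension-free Bernstein inequality that separates the total variance from the principal variance, with the best coefficient in front of each. Finally, among all chains with a given absolute spectral gap, reversible or not, the symmetric two-state chain is shown to maximize every even moment of $|S_N|$.

## 1. Introduction

A single run of a Markov chain is often used to estimate many expectations at once. The error is then a vector, and one wants to know how long the run must be for its norm to be small. For a reversible chain with spectral gap $g$ and a function with values in $\mathbb R^m$, Kargin [9] proved, in the notation fixed below, that

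$$
\Pr\{|S_N|\ge\varepsilon N\}\le 3\|\mu^{(0)}/\mu\|\,2^{m/2}e^{-\varepsilon^2N/(8\kappa)},\qquad 
\kappa=\sigma^2\Big(\frac12+\frac1g\Big)+\frac{192}{125}\,\frac{L^2g}{\log^2(1+g/2)}. \tag{1}
$$

Our aim is to find the sharp form of this inequality.

Let $P$ be a transition matrix on a finite set $\mathbb S$, with a positive invariant distribution $\mu$. The chain $s_0,s_1,\dots$ starts from a distribution $\mu^{(0)}$. We write $\Pr$ and $\mathrm E^{(0)}$ for its law and expectation, and $\mathrm E$ for averages with respect to $\mu$. Functions on $\mathbb S$ carry the norm $\|\cdot\|$ of $L^2(\mu)$, and $\Pi$ is the orthogonal projection onto the constants.

Throughout, $f:\mathbb S\to\mathbb R^m$ satisfies $\mathrm Ef=0$ and $|f|\le L$, where $|\cdot|$ is the Euclidean norm, and $S_N=\sum_{k=1}^Nf(s_k)$. The *total variance* and the *principal variance* of $f$ are

$$
V=\mathrm E|f|^2,\qquad \sigma^2=\sup_{|v|=1}\mathrm E\langle f,v\rangle^2 .
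$$

We measure mixing by a number $\lambda\in[0,1)$ that satisfies one of two conditions:

- **(R)** $P$ is reversible and its second largest eigenvalue is at most $\lambda$.
- **(A)** $\|P-\Pi\|\le\lambda$.

Condition (R), with $\lambda=\max(1-g,0)$, is the hypothesis of (1). It allows the eigenvalue $-1$. Condition (A) is an absolute spectral gap and does not require reversibility. Put

$$
\alpha=\frac{1+\lambda}{1-\lambda},\qquad I_\lambda(x)=\sup_{\theta>0}\{\theta x-\log\rho(\theta)\},
$$

where $\rho(\theta)$ is the larger root of

$$
\rho^2-(1+\lambda)\rho\cosh\theta+\lambda=0. \tag{2}
$$

The main results are the following.

**THEOREM 1.** *Assume* (R) *or* (A). *For all $m$, $N$ and $\varepsilon>0$,*

$$
\Pr\{|S_N|\ge\varepsilon N\}\le2\|\mu^{(0)}/\mu\|\,e^{-NI_\lambda(\varepsilon/L)}
\le2\|\mu^{(0)}/\mu\|\exp\Big[-\frac{1-\lambda}{1+\lambda}\,\frac{\varepsilon^2N}{2L^2}\Big].
$$

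**THEOREM 2.** *Assume* (R) *or* (A). *For all $m$, $N$ and $t\ge1$,*

$$
\Pr\Big\{|S_N|\ge\sqrt{\alpha NV}+\sqrt{2\alpha N\sigma^2t}+\frac{\alpha L}2\big(t+13t^{5/6}\big)\Big\}\le3\|\mu^{(0)}/\mu\|\,e^{-t}.
$$

Under (A) we can identify the worst chain exactly. Let $\xi_1,\xi_2,\dots$ be the stationary symmetric Markov chain on $\{-1,1\}$ with $\mathbb E\xi_k\xi_{k+1}=\lambda$.

**THEOREM 3.** *Assume* (A). *Let $f_k:\mathbb S\to\mathbb R^m$ satisfy $\mathrm Ef_k=0$ and $|f_k|\le L_k$. For all positive integers $N$ and $p$,*

$$
\mathrm E^{(0)}\Big|\sum_{k=1}^Nf_k(s_k)\Big|^{2p}\le\|\mu^{(0)}/\mu\|\;\mathbb E\Big(\sum_{k=1}^NL_k\xi_k\Big)^{2p}.
$$

REMARKS. 1. Since $8\kappa\ge49L^2/g\ge24\alpha L^2$, Theorem 1 multiplies the exponent in (1) by at least 12 and replaces $3\cdot2^{m/2}$ by 2. The exponent is optimal, because $I_\lambda$ is the large deviation rate function of the chain $(\xi_k)$ [10]. For this chain with $\lambda=0$ and $\varepsilon=L$, the first inequality is an equality. So the factor 2 cannot be lowered either.

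2. To see that the coefficients in Theorem 2 are optimal, take the stationary chain with transition matrix

$$
Q=\lambda I+(1-\lambda)\Pi .
$$

Let $f$ be uniformly distributed on the $2m$ vectors $\pm e_j$. Then $S_N/\sqrt{\alpha N}$ converges in law to a Gaussian vector with covariance $I/m$. Letting $m\to\infty$ shows that the first coefficient cannot be reduced. Taking $m=1$ and $t\to\infty$ does the same for the second.

For the third, let $f$ be the centered indicator of a state of mass $1/N$. Then $NV\le1$ and $\Pr\{S_N=N-1\}\ge\lambda^N/N$. Hence the coefficient of $Lt$ must be at least $1/\log(1/\lambda)$, which is asymptotic to $\alpha/2$ as $\lambda\to1$.

3. Theorem 3 is an equality for the two-state chain, for all $N$, $p$ and weights $L_k$. This chain is a ferromagnetic Ising model. Newman's inequality [15] therefore gives $\mathbb EX^{2p}\le(2p-1)!!\,(\mathbb EX^2)^p$ for $X=\sum L_k\xi_k$. For a stationary start we obtain the Khintchine inequality with its best constant:

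$$
\mathrm E^{(0)}\Big|\sum f_k(s_k)\Big|^{2p}\le(2p-1)!!\,\Big(\alpha\sum L_k^2\Big)^p .
$$

EXAMPLES. Table 1 revisits the three random walks of [9], with $L=1$ and a uniform start. We use the spectral gaps quoted there, which give $\lambda=0$, $2/3$ and $\cos(\pi/33)$.

TABLE 1. *Number of steps, in millions, that guarantees* $\Pr\{|S_N|\ge0.01N\}\le0.05$

| Bound | Complete graph | Hypercube | Circle |
|---|---|---|---|
| As reported in [9], $m=1$ | 4 | 9 | 560 |
| As reported in [9], $m=20$ | 9 | 22 | 960 |
| Theorem 1, any $m$ | 0.074 | 0.37 | 33 |
| Theorem 2, if also $\sigma^2\le1/20$ | 0.032 | 0.16 | 14 |

We now place these results in the literature. For martingales in a Hilbert space, the Hoeffding inequality with factor 2 is due to Pinelis [18]. For independent summands, bounds involving both variances follow from Talagrand's inequality, for instance in Bousquet's form [2].

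For scalar functions of Markov chains, the spectral method of Gillman [6] was refined by Lezaud [11], and León and Perron [10] found the optimal Hoeffding exponent under (R). Miasojedow [12] and Fan, Jiang and Sun [4] extended this result under (A). Scalar Bernstein inequalities appear in [7, 11, 16, 22].

The factor $2^{m/2}$ was first removed by Naor, Rao and Regev [13], under (A) and with an unspecified constant in the exponent. They, and Rao [19] in the scalar case, bound moments up to constant factors in the norm. Rao [20] studies general norms by chaining. Bounds for empirical processes and matrices under regeneration or ergodicity assumptions are given in [1, 17]; these depend on more than the spectral gap.

The work closest to Theorem 1 concerns matrices. Garg, Lee, Song and Srivastava [5] brought multivariate Golden–Thompson inequalities into the subject, and Neeman, Shi and Ward [14] bounded the resulting matrix products sharply. Kachaiev [8] shortened their proof. He also reports a 2026 result of Song, which combines [14] with the inequality of Sutter, Berta and Tomamichel [21] to reach the sharp matrix Hoeffding exponent.

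Under (A), with a stationary start, Theorem 1 can be deduced from that argument by using anticommuting matrices, and we do not claim this case as new. The new part of Theorem 1 is that it holds under the original hypothesis (R), and from any initial distribution with no loss in the exponent. We know of no earlier version of Theorem 2 under a spectral gap alone. Nor do we know an earlier version of Theorem 3 for dependent variables, even when $m=1$.

Each theorem rests on a different device. For Theorem 1 we follow the matrix argument just described. The perturbed transition operator preserves positive semidefiniteness, and we use this to discard its negative spectrum.

For Theorem 2 we average over a Gaussian direction $u$, as in [9], in the PAC-Bayesian form used by Catoni and Giulini [3]. The function $\langle u,f\rangle$ has to be truncated, and a small state-dependent correction cancels the resulting bias.

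For Theorem 3 we write $|S_N|^{2p}$ as an average of ordered operator products. We control these products by a decreasing energy built from the two-state chain.

Section 2 reduces Theorems 1 and 2 to an eigenvalue estimate, which is proved in Section 3. Section 4 proves Theorem 3, and Section 5 lists what remains open.

## 2. Outline of the proofs

Write $q=\mu^{(0)}/\mu$. By scaling, we take $L=1$ in this section.

Let $\mathcal M$ be the space of functions from $\mathbb S$ to the Hermitian matrices of a fixed size, and let $\tau$ be the trace normalized by $\tau(I)=1$. With the scalar product $(X,Y)=\mathrm E\,\tau(XY)$, the space $\mathcal M$ is a real Hilbert space. The operators $P$, $\Pi$ and $Q$ act on it entrywise.

Given $\Psi\in\mathcal M$, define the self-adjoint operator $JX=(\Psi X+X\Psi)/2$, so that $e^{xJ}X=e^{x\Psi/2}Xe^{x\Psi/2}$ for real $x$. The *perturbed transition operator* is

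$$
T_\Psi=e^{J/2}Pe^{J/2}.
$$

**LEMMA 4.** *For real $y$, let $G_y=e^{(1+iy)\Psi(s_1)/2}\cdots e^{(1+iy)\Psi(s_N)/2}$. Then*

$$
\mathrm E^{(0)}\tau(G_yG_y^*)\le\|q\|\,\big(\max_s\tau e^{\Psi(s)}\big)^{1/2}\big(\mathrm E\,\tau e^{\Psi}\big)^{1/2}\,\|T_\Psi\|^{N-1}.
$$

PROOF. The map $UX=e^{iy\Psi/2}Xe^{-iy\Psi/2}$ is an isometry of $\mathcal M$. By the Markov property, the left side equals

$$
\big(qI,(Pe^{J/2}Ue^{J/2})^NI\big)=\big((P^*q)\,e^{\Psi/2},\;U(T_\Psi U)^{N-1}e^{\Psi/2}\big).
$$

Apply the Cauchy–Schwarz inequality and $\|P^*q\|\le\|q\|$. □

The norm of $T_\Psi$ will be expressed through the function

$$
h(x)=\frac{(1-\lambda)(e^x-1)}{1-\lambda e^x},\qquad\lambda e^x<1 .
$$

It satisfies $h(x)\ge e^x-1$. Its domain contains $(-\infty,2/\alpha)$, because $\log(1/\lambda)=2\operatorname{artanh}(1/\alpha)\ge2/\alpha$. Put $\beta=\alpha/2$ and $H(x)=\beta h(x/\beta)$ for $x<1$. The next two statements are proved in Section 3.

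**PROPOSITION 5.** *Assume* (R) *or* (A).

(a) *Let $\theta>0$. If $\mathrm E\Psi=0$ and every $\Psi(s)$ has operator norm at most $\theta$, then $\|T_\Psi\|\le\rho(\theta)$. Moreover, $\cosh\theta\le\rho(\theta)\le e^{\alpha\theta^2/2}$.*

(b) *If $\psi$ is a real function with $\psi<2/\alpha$, then $\|T_\psi\|\le\exp\big([\mathrm Eh(\psi)]_+\big)$.*

**LEMMA 6.** *There is a number $h_3\in[0,1]$ such that, for $0<b<1$, $w\ge0$ and all real $x$,*

$$
H(\min\{x+w,b\})\le p_b(x)+\frac w{(1-b)^2},\qquad p_b(x):=x+x^2+h_3x^3+\frac{x^4}{1-b}\ \ge x .
$$

PROOF OF THEOREM 1. We use the following result [21, Corollary 3.3]. For Hermitian matrices $B_1,\dots,B_N$ and the Hilbert–Schmidt norm $\|\cdot\|_2$,

$$
\log\Big\|\exp\sum_kB_k\Big\|_2\le\int_{\mathbb R}\log\Big\|\prod_ke^{(1+iy)B_k}\Big\|_2\,\omega(y)\,dy, \tag{3}
$$

where $\omega(y)=\frac\pi2(1+\cosh\pi y)^{-1}$ is a probability density.

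Choose traceless Hermitian matrices $\gamma_1,\dots,\gamma_m$ that anticommute and have square $I$. Tensor products of Pauli matrices provide such a family. The matrix $\gamma(x)=\sum x_j\gamma_j$ satisfies $\gamma(x)^2=|x|^2I$, so $\tau e^{\gamma(x)}=\cosh|x|$.

Take $\Psi=\theta\gamma(f)$ and $B_k=\Psi(s_k)/2$. By (3) and Jensen's inequality,

$$
\cosh(\theta|S_N|)\le\int\tau(G_yG_y^*)\,\omega(y)\,dy .
$$

Lemma 4 and Proposition 5(a) now give

$$
\mathrm E^{(0)}\cosh(\theta|S_N|)\le\|q\|\,\rho(\theta)^{N-1}\cosh\theta\le\|q\|\,\rho(\theta)^N .
$$

Since $\cosh x\ge e^x/2$, Markov's inequality and optimization in $\theta$ yield the first bound. The second follows from $\rho(\theta)\le e^{\alpha\theta^2/2}$ with $\theta=\varepsilon/\alpha$. □

PROOF OF THEOREM 2. We may assume $f\not\equiv0$. Put $n=N/\beta$, $\nu=n\sigma^2$ and $D=nV$. We must show that

$$
|S_N|/\beta<\sqrt{2D}+2\sqrt{\nu t}+t+13t^{5/6} \tag{4}
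$$

outside an event of probability at most $3\|q\|e^{-t}$.

Let $\phi<1$ be a real function on $\mathbb S$, and let $\psi=\phi/\beta$. Then $\psi<2$ and $\mathrm Ee^\psi\le1+\mathrm Eh(\psi)$. Hence Lemma 4, for matrices of size one, and Proposition 5(b) give

$$
\mathrm E^{(0)}\exp\Big(\beta^{-1}\sum_{k=1}^N\phi(s_k)\Big)\le3\|q\|\exp\big(n[\mathrm EH(\phi)]_+\big). \tag{5}
$$

*Step 1: parameters.* Set

$$
\delta=4t^{-1/6},\qquad
\theta=\frac{\sqrt t}{\sqrt\nu+(1+\delta)\sqrt t},\qquad
\eta=\frac\delta{2(1+\delta)},\qquad
\frac1{r^2}=\frac{\sqrt{2D}}\theta+\frac2{\eta^2}.
$$

Let $\theta'=(1+\delta)\theta<1$ and $b=\theta+\eta$. Then $1-b=\eta+(1-\theta')/(1+\delta)$, and

$$
1-b\ge\eta,\qquad\frac\theta{1-b}\le\frac{\theta'}{1-\theta'},\qquad\frac{\theta\sqrt\nu}{1-\theta'}=\sqrt t . \tag{6}
$$

For each state put $r_s=r|f(s)|$ and $w_s=r_s^4/(5\eta^3)$. Since $r^2\le\eta^2/2$, we have $w_s\le\eta/20$.

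*Step 2: Gaussian averaging.* For $u\in\mathbb R^m$ define

$$
\phi_u(s)=\min\{\langle u,f(s)\rangle+w_s,\;b\},\qquad
Z_u=\beta^{-1}\sum_{k=1}^N\phi_u(s_k),
$$

$$
\Gamma(u)=n\,\mathrm E\big[p_b(\langle u,f\rangle)+w/\eta^2\big].
$$

We have $\Gamma(u)\ge0$, because $p_b(x)\ge x$ and $\mathrm Ef=0$. By (5) and Lemma 6, $\mathrm E^{(0)}e^{Z_u-\Gamma(u)}\le3\|q\|$.

Let $\Phi_z$ be the Gaussian measure with mean $z$ and covariance $r^2I$, and let $M=\int e^{Z_u-\Gamma(u)}\,d\Phi_0(u)$. Then $\Pr\{M\ge e^t\}\le3\|q\|e^{-t}$. A change of measure and Jensen's inequality give, for every $z$,

$$
\log M\ge\int(Z_u-\Gamma(u))\,d\Phi_z(u)-\frac{|z|^2}{2r^2}.
$$

Thus, on the event $M<e^t$, all unit vectors $v$ satisfy

$$
\int Z_u\,d\Phi_{\theta v}<t+\frac{\theta^2}{2r^2}+\int\Gamma\,d\Phi_{\theta v}. \tag{7}
$$

*Step 3: the left side of* (7). Under $\Phi_{\theta v}$, the variable $\langle u,f(s)\rangle$ has the law of $a_s+r_sG$. Here $G$ is standard normal and $a_s=\theta\langle v,f(s)\rangle\in[-\theta,\theta]$. For $c>0$ we have $(x-c)_+\le\frac{27}{256}x_+^4/c^3$. Since $\mathbb EG_+^4=3/2$, it follows that

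$$
\mathbb E(a_s+r_sG+w_s-b)_+\le\mathbb E(r_sG-0.95\eta)_+\le\frac{81}{512}\,\frac{r_s^4}{(0.95\eta)^3}\le w_s .
$$

Therefore $\int\phi_u(s)\,d\Phi_{\theta v}\ge a_s$ for every $s$. The left side of (7) is thus at least $\theta\langle v,S_N\rangle/\beta$.

*Step 4: the right side of* (7). Computing the Gaussian moments and using (6), we get

$$
\begin{aligned}
\mathbb E\,p_b(a_s+r_sG)&=a_s+a_s^2+r_s^2+h_3(a_s^3+3a_sr_s^2)+\frac{a_s^4+6a_s^2r_s^2+3r_s^4}{1-b}\\
&\le a_s+\frac{a_s^2+6|a_s|r_s^2}{1-\theta'}+r_s^2+\frac{3r_s^4}\eta .
\end{aligned}
$$

Now average over $s$. We have $\mathrm Ea_s=0$ and $\mathrm E|f|^4\le V$, and the Cauchy–Schwarz inequality gives $n\mathrm E|a_s|r_s^2\le\theta r^2\sqrt{\nu D}$. Hence

$$
\begin{aligned}
\frac1\theta\int\Gamma\,d\Phi_{\theta v}
&\le\frac{\theta\nu+6r^2\sqrt{\nu D}}{1-\theta'}+\frac{r^2D}\theta+\frac{r^4D}\theta\Big(\frac3\eta+\frac1{5\eta^5}\Big)\\
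&\le\sqrt{\nu t}+3\sqrt{2t}+\sqrt{D/2}+\frac\theta2\Big(\frac3\eta+\frac1{5\eta^5}\Big).
\end{aligned}
$$

The second line uses $r^2\le\theta/\sqrt{2D}$ and (6). Also,

$$
\frac t\theta=\sqrt{\nu t}+(1+\delta)t,\qquad\frac\theta{2r^2}=\sqrt{D/2}+\frac\theta{\eta^2}.
$$

Divide (7) by $\theta$ and take $v$ in the direction of $S_N$. This gives

$$
\frac{|S_N|}\beta<\sqrt{2D}+2\sqrt{\nu t}+t+\delta t+3\sqrt{2t}+\frac\theta\eta\Big(\frac32+\frac1\eta+\frac1{10\eta^4}\Big).
$$

For $t\ge1$ we have $\theta/\eta\le2/\delta=t^{1/6}/2$ and $1/\eta=2+2/\delta\le\frac52t^{1/6}$. The last three terms therefore total at most $(4+3\sqrt2+4)t^{5/6}<13t^{5/6}$. This proves (4). □

## 3. A bound on the largest eigenvalue of the perturbed transition operator

We write $\preceq$ for the order of quadratic forms. The first step replaces $P$ by $Q$, following León and Perron [10]. Under (R) it is a Perron–Frobenius argument for the cone of positive semidefinite matrices. A Perron–Frobenius theorem for cones is also used, for another purpose, in [14].

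**LEMMA 7.** *Under* (R) *or* (A), $\|T_\Psi\|\le\|e^{J/2}Qe^{J/2}\|$.

PROOF. Under (A), splitting $X$ and $Y$ into constant and mean-zero parts gives

$$
|(X,PY)|\le(X,QX)^{1/2}(Y,QY)^{1/2}.
$$

Replace $X$ and $Y$ by $e^{J/2}X$ and $e^{J/2}Y$ to obtain the claim.

Under (R), the operator $T_\Psi$ is self-adjoint and $P\preceq Q$. Call $X\in\mathcal M$ positive if every $X(s)$ is positive semidefinite. Both $P$ and $e^{J/2}$ preserve positivity, and two positive elements have a nonnegative scalar product.

Write an arbitrary $X$ as $X_+-X_-$ by the spectral theorem at each state, and put $Y=X_++X_-$. Then $\|Y\|=\|X\|$, and the four numbers $(X_\pm,T_\Psi X_\pm)$, $(X_\pm,T_\Psi X_\mp)$ are nonnegative. Hence

$$
|(X,T_\Psi X)|\le(Y,T_\Psi Y)\le(Y,e^{J/2}Qe^{J/2}Y)\le\|e^{J/2}Qe^{J/2}\|\,\|X\|^2 .\qquad\square
$$

The next lemma is the resolvent criterion of [8, 12]. We include its short proof.

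**LEMMA 8.** *Assume* (R) *or* (A), *and let $c$ be real. If the spectrum of $J-c$ lies in the domain of $h$ and $\Pi h(J-c)\Pi\preceq0$, then $\|T_\Psi\|\le e^c$.*

PROOF. The operator $B=e^{c-J}-\lambda I$ is positive definite, and

$$
(1-\lambda)B^{-1}=I+\frac{h(J-c)}{1-\lambda}.
$$

The hypothesis gives $(1-\lambda)\|B^{-1/2}\Pi\|^2\le1$. Passing to the adjoint, we get $(1-\lambda)B^{-1/2}\Pi B^{-1/2}\preceq I$. This says that $Q\preceq e^{c-J}$, and Lemma 7 applies. □

We also need two identities, both checked directly:

$$
h(x)=-(1-\lambda)+(1-\lambda)^2\sum_{j\ge1}\lambda^{j-1}e^{jx},\qquad h'=1+\alpha h+\frac{\alpha^2-1}4h^2 . \tag{8}
$$

The first shows that all derivatives of $h$ are positive.

PROOF OF PROPOSITION 5. (a) The polynomial in (2) is nonpositive at $\cosh\theta$. When $\lambda>0$, it is negative at $\lambda e^\theta$. So $\rho\ge\cosh\theta$ and $\rho>\lambda e^\theta$.

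Put $c=\log\rho$. After clearing denominators, the identity $h(\theta-c)+h(-\theta-c)=0$ is equivalent to (2). By convexity,

$$
h(x-c)\le\frac x\theta\,h(\theta-c)\qquad\text{for }|x|\le\theta .
$$

We have $\|J\|\le\theta$, and $\Pi J\Pi=0$ because $\mathrm E\Psi=0$. Hence $\Pi h(J-c)\Pi\preceq0$, and Lemma 8 gives $\|T_\Psi\|\le\rho$.

Finally, let $z=\alpha\theta^2/2$. Since $\alpha\ge1$,

$$
\frac{e^z+\lambda e^{-z}}{1+\lambda}=\cosh z+\frac{\sinh z}\alpha\ge e^{\theta^2/2}\ge\cosh\theta=\frac{\rho+\lambda/\rho}{1+\lambda}.
$$

The function $x+\lambda/x$ increases on $[1,\infty)$, so $\rho\le e^z$.

(b) Put $c=[\mathrm Eh(\psi)]_+$ and $F(y)=\mathrm Eh(\psi-y)$. Suppose that $F(c)>0$. Then $F>0$ on $[0,c]$, and (8) gives $F'\le-1$ there. This forces $F(c)\le F(0)-c\le0$, a contradiction. So $F(c)\le0$, and Lemma 8 applies. □

PROOF OF LEMMA 6. The function $H$ is analytic in the unit disc; write $H(x)=\sum_{j\ge1}h_jx^j$. By (8), $H'=1+2H+(1-\alpha^{-2})H^2$. Comparing coefficients gives $h_1=h_2=1$ and, by induction, $0\le h_j\le1$. In particular, $H'\le H'(b)\le(1-b)^{-2}$ on $(-\infty,b]$, which reduces the claim to the case $w=0$.

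Since $H^{(4)}$ is increasing, Taylor's formula gives, for all $x\le b$,

$$
H(x)-x-x^2-h_3x^3=\frac{x^4}6\int_0^1(1-y)^3H^{(4)}(yx)\,dy\le x^4\sum_{j\ge4}h_jb^{j-4}\le\frac{x^4}{1-b}.
$$

For $x>b$, use $H(b)\le p_b(b)\le p_b(x)$. Finally, $p_b(x)-x\ge x^2(1-|x|+x^2)\ge0$. □

## 4. Comparison with the two-state chain

Put $d=2p$. A *pairing* is a partition of $\{1,\dots,d\}$ into two-element sets.

**LEMMA 9.** *To each pairing one can attach a Euclidean space $K=K_0\oplus\dots\oplus K_d$, with $K_0$ and $K_d$ spanned by unit vectors $e_0$ and $e_d$, and operators $A(x)$ on $K$ that depend linearly on $x\in\mathbb R^m$, such that*

$$
A(x)K_{j-1}\subset K_j,\qquad A(x)K_d=0,\qquad\|A(x)\|\le|x| .
$$

*With $\operatorname{Av}$ denoting the average over pairings, they satisfy*

$$
\frac{|x_1+\dots+x_N|^d}{d!}=\operatorname{Av}\,\big\langle e_d,\,e^{A(x_N)}\cdots e^{A(x_1)}e_0\big\rangle .
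$$

PROOF. Let $K_j$ be a tensor product of copies of $\mathbb R^m$, one for each pair $\{l,l'\}$ with $l\le j<l'$. An empty product is $\mathbb R$.

If $j$ is the smaller element of its pair, let $A(x):K_{j-1}\to K_j$ insert $x$ as the new factor. If $j$ is the larger element, let it take the scalar product of the corresponding factor with $x$. Each of these maps has norm at most $|x|$, and

$$
\langle e_d,A(z_d)\cdots A(z_1)e_0\rangle=\prod_{\text{pairs }\{l,l'\}}\langle z_l,z_{l'}\rangle .
$$

The average of the right side over pairings is a symmetric $d$-linear form whose value at $(x,\dots,x)$ is $|x|^d$. Expanding the exponentials gives the multinomial expansion of this form at $x=x_1+\dots+x_N$, divided by $d!$. □

The assumption $\mathrm Ef_k=0$ enters through the following inequality in $L^2(\mu;K)$.

**LEMMA 10.** *Let $\mathcal A$ be a contraction with $\Pi\mathcal A\Pi=0$. Let $x,x'$ be constant functions and let $y,y'$ have mean zero. If $0\le c_3\le\min(c_1,c_2)$, then*

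$$
2c_1(x',\mathcal Ay)+2c_2(y',\mathcal Ax)+2c_3(y',\mathcal Ay)\le c_1(\|x'\|^2+\|y\|^2)+c_2(\|y'\|^2+\|x\|^2).
$$

PROOF. The left side is affine in $c_3$, so it suffices to check the two values $c_3=\pm\sqrt{c_1c_2}$. Since $(x',\mathcal Ax)=0$, the left side then equals

$$
2\big(\sqrt{c_1}\,x'\pm\sqrt{c_2}\,y',\ \mathcal A(\pm\sqrt{c_2}\,x+\sqrt{c_1}\,y)\big).
$$

Now use $2(X,\mathcal AY)\le\|X\|^2+\|Y\|^2$ and the orthogonality of constants to mean-zero functions. □

PROOF OF THEOREM 3. By continuity, we may assume that $\lambda$ and all $L_k$ are positive. Fix a pairing, and let $\mathcal A_k$ be multiplication by $A(f_k(s)/L_k)$ on $L^2(\mu;K)$. It is a contraction, and $\Pi\mathcal A_k\Pi=0$.

Consider the *positions* $(k,z)$ with $1\le k\le N$ and $0\le z\le L_k$, in lexicographic order. At the position $(k,z)$ put

$$
U=e^{z\mathcal A_k}P^*e^{L_{k-1}\mathcal A_{k-1}}P^*\cdots e^{L_1\mathcal A_1}P^*(qe_0),
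$$

and let $U_j$ be the component of $U$ in $K_j$. By Lemma 9 and the Markov property, $\mathrm E^{(0)}|\sum f_k(s_k)|^d/d!$ is the average over pairings of $\langle e_d,\mathrm EU_d\rangle$ at the last position. It is therefore enough to prove that, at the last position,

$$
\|\Pi U_d\|\le\frac{\|q\|}{d!}\,\mathbb E\Big|\sum_kL_k\xi_k\Big|^d . \tag{9}
$$

*The weights.* Fix $\epsilon>0$. At $(k,z)$, consider the past and the future of the two-state sum, as seen from the current sign:

$$
W=\xi_k\Big(\epsilon\xi_1+\sum_{l<k}L_l\xi_l\Big)+z,\qquad
\widetilde W=\xi_k\Big(\sum_{l>k}L_l\xi_l+\epsilon\xi_N\Big)+L_k-z .
$$

With the convention $0^0=1$, let

$$
a_j=\frac{\mathbb E|W|^j}{j!},\qquad b_j=\frac{\mathbb E[\,|W|^j\operatorname{sgn}W\,]}{j!}.
$$

Define $\tilde a_j$ and $\tilde b_j$ in the same way from $\widetilde W$.

The signs $\xi_k\xi_{k+1}$ are independent and have mean $\lambda$. Hence the step from $(k,L_k)$ to $(k+1,0)$ leaves $a_j$ and $\tilde a_j$ unchanged, multiplies $b_j$ by $\lambda$, and divides $\tilde b_j$ by $\lambda$.

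For fixed $k$, the weight $b_j$ is nondecreasing in $z$ and $\tilde b_j$ is nonincreasing. Moreover, $W=\epsilon$ at the first position and $\widetilde W=\epsilon$ at the last. It follows that at every position

$$
0<b_j\le a_j,\qquad0<\tilde b_j\le\tilde a_j . \tag{10}
$$

For $j=0$ we have $a_0=\tilde a_0=1$, while $b_0$ and $\tilde b_0$ are step functions of $z$. For $j\ge1$ the weights are continuous in $z$, and outside a finite set of values of $z$,

$$
a_j'=b_{j-1},\qquad b_j'=a_{j-1},\qquad\tilde a_j'=-\tilde b_{j-1},\qquad\tilde b_j'=-\tilde a_{j-1}. \tag{11}
$$

*The energy.* We claim that

$$
\mathcal E=\sum_{j=0}^d\Big(\frac{\tilde a_{d-j}}{a_j}\|\Pi U_j\|^2+\frac{\tilde b_{d-j}}{b_j}\|U_j-\Pi U_j\|^2\Big)
$$

is a nonincreasing function of the position.

The step from $(k,L_k)$ to $(k+1,0)$ applies $P^*$ to $U$. This preserves $\Pi U_j$ and, by (A), multiplies $\|U_j-\Pi U_j\|^2$ by at most $\lambda^2$. The ratio $\tilde b_{d-j}/b_j$ is multiplied by $\lambda^{-2}$, so $\mathcal E$ does not increase.

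Now fix $k$. Every jump of $\mathcal E$ in $z$ is downward, since $b_0$ occurs only in a denominator and $\tilde b_0$ only in a numerator. To compute the derivative, write $U_j=a_jx_j+b_jy_j$, with $x_j$ constant and $y_j$ of mean zero. We have $U_0'=0$ and $U_j'=\mathcal A_kU_{j-1}$. Together with (11), this gives

$$
\begin{aligned}
\mathcal E'=\sum_{j=1}^d\Big[\,&2c_1(x_j,\mathcal A_ky_{j-1})+2c_2(y_j,\mathcal A_kx_{j-1})+2c_3(y_j,\mathcal A_ky_{j-1})\\
&-c_1(\|x_j\|^2+\|y_{j-1}\|^2)-c_2(\|y_j\|^2+\|x_{j-1}\|^2)\Big],
\end{aligned}
$$

where in the $j$th term

$$
c_1=\tilde a_{d-j}b_{j-1},\qquad c_2=\tilde b_{d-j}a_{j-1},\qquad c_3=\tilde b_{d-j}b_{j-1}.
$$

By (10), $c_3\le\min(c_1,c_2)$. Lemma 10 shows that every term is nonpositive, which proves the claim.

*The endpoints.* At the first position $U=(P^*q)e_0$ and $a_0=b_0=1$, so

$$
\mathcal E=\tilde a_d+\tilde b_d\|P^*q-1\|^2\le\tilde a_d\|q\|^2 .
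$$

At the last position $\mathcal E\ge\|\Pi U_d\|^2/a_d$. Therefore the final value of $U_d$ satisfies

$$
\|\Pi U_d\|^2\le\|q\|^2\;\tilde a_d(1,0)\;a_d(N,L_N).
$$

As $\epsilon\to0$, both weights on the right tend to $\mathbb E|\sum L_k\xi_k|^d/d!$. This proves (9). □

## 5. Concluding remarks

Under the hypotheses of [9], passing from scalar to Euclidean-valued functions costs nothing in the Hoeffding inequality. In the Bernstein inequality it costs the unavoidable shift $\sqrt{\alpha NV}$ and a lower-order term.

Two questions are left open. The first is whether the term $13t^{5/6}$ in Theorem 2 can be removed; we do not claim that it is optimal. The second is whether Theorem 3 holds under (R) when all the functions $f_k$ coincide. For time-dependent functions it does not, as the two-state chain of period two with $f_k=(-1)^kf$ shows.
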